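# Inclusive SUSY Particle Production at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The present NNLO$_{\rm approx}$+NNLL predictions for squark and gluino production are built on NLO cross sections from which intermediate resonances have been subtracted. We show that, for unequal squark and gluino masses, the sum of these cross sections exceeds the physical inclusive rate already at relative order $\alpha_s$. We derive the excess in closed form for all channels and energies, which completes the inclusive cross section at NLO. Near threshold the excess acts like a reduction of the heavier mass by $\Gamma/\pi$, where $\Gamma$ is the strong decay width. We then determine all NNLO terms that diverge like a power at the thresholds of the unstable particles, in terms of LO and NLO quantities. They show that the direct extension of the conventional subtraction to NNLO is divergent, whereas the corresponding terms of the inclusive cross section can be integrated.

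## 1 Introduction

The LHC experiments exclude squarks and gluinos up to masses of 1–2.5 TeV, depending on the assumed decays. These limits rest on calculated production rates. The NLO SUSY QCD corrections to $\tilde q\bar{\tilde q}$, $\tilde q\tilde q$, $\tilde q\tilde g$ and $\tilde g\tilde g$ production were obtained in Ref. [1] and reviewed by Spira [2]. They have since been supplemented by the threshold-enhanced NNLO terms and by NNLL resummation of soft and Coulomb gluons [3–5]. The most precise predictions are those of NNLL-fast 2.0 [5], which takes its NLO part from Prospino [6].

In these calculations both sparticles are treated as stable, although the heavier one decays strongly into the lighter one. It therefore appears as a resonance in the real corrections, and an on-shell term is subtracted there. The individual channels are known to depend on how this is done [7,8]. Their sum, however, should describe an observable, the rate for producing any pair of squarks or gluinos. We show that it does not, and we calculate the missing term. This term is of order $\alpha_s^3$, so it is of lower order than all corrections added since Ref. [1].

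Our methods are established ones. The expansion of a resonance in distributions is due to Tkachov and was applied to pair production by Nekrasov [9]. The same finite-part distribution is used for real intermediate states in Boltzmann equations [10]. The effective theory of unstable pairs near threshold was developed for $W$ bosons [11]. Falgari, Schwinn and Wever applied it to squarks and gluinos at NLL [12], and the leading terms of our NNLO result are implicit in their formula. They did not aim at a complete NLO treatment of the width. To our knowledge the exact NLO correction, the full set of power-singular NNLO terms and the failure of the subtraction at NNLO are new.

In Section 2 we expand the inclusive cross section through NLO and compare it with the conventional calculation. Section 3 gives the resulting correction and estimates its size. The NNLO terms are derived in Section 4. Section 5 comments on stops and gauginos.

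## 2 SUSY QCD corrections

We take $n_f=5$ massless flavours and a common squark mass $m_{\tilde q}\ne m_{\tilde g}$. Final states with top quarks or stops are counted separately, and decays into them are assumed to be closed until Section 5. The heavier species is called $H$, with mass $M$, and the lighter one $L$, with mass $m$. Electroweak decays are neglected, so that $L$ is stable. The LO width for $H\to Lq$ is [12]

$$
\Gamma=c\,\alpha_s M\Big(1-\frac{m^2}{M^2}\Big)^2,\qquad 
c=\begin{cases}n_f/2 & \text{for } H=\tilde g,\\ C_F/2 & \text{for } H=\tilde q.\end{cases}
\tag{1}
$$

The inclusive cross section $\sigma_{\rm incl}$ is the rate for two $L$ particles plus any number of light partons. Hadronic cross sections are written as $\sum_{ij}\int ds\,{\cal L}_{ij}(s)\,\hat\sigma_{ij}(s)$ with smooth parton luminosities, and the sum over $ij$ will be left implicit. We expand in $\alpha_s$ at fixed masses, so that $\Gamma$ counts as ${\cal O}(\alpha_s)$.

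### 2.1 Virtual corrections

Let $Q^2$ be the virtuality of an $H$ line and $x=Q^2-M^2$. Its resummed propagator is $1/[x+\Sigma(x)]$, where $\Sigma$ is the $Lq$ loop. On-shell renormalization gives

$$
{\rm Re}\,\Sigma(0)={\rm Re}\,\Sigma'(0)=0,\qquad {\rm Im}\,\Sigma(0)=\gamma\equiv M\Gamma .
$$

After summing over the decay products, the resonant diagrams contribute

$$
\int dx\,\rho(x)\,\varphi(x),\qquad 
\rho=\frac1\pi\frac{{\rm Im}\,\Sigma}{|x+\Sigma|^2}=-\frac1\pi\,{\rm Im}\,\frac1{x+\Sigma},
\tag{2}
$$

where $\varphi(x)$ is the hadronic Born cross section for an $H$ of virtuality $Q^2$. The function $\varphi$ is smooth at $x=0$. Indeed, the partonic cross section is $\sqrt{s-s_0(x)}$ times a smooth function, and a shift of $s$ moves the dependence on the threshold $s_0(x)$ into the luminosity.

For a smooth function $g$ on a finite interval, define the Hadamard finite part by

$$
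{\rm Pf}\!\int dx\,\frac{g(x)}{x^2}=\lim_{\lambda\to0}\Big[\int dx\,\frac{g(x)}{x^2+\lambda^2}-\frac{\pi g(0)}{\lambda}\Big].
\tag{3}
$$

Writing $g=g(0)+xg'(0)+x^2h(x)$ with bounded $h$ shows that the limit exists and is approached with an error ${\cal O}(\lambda)$.

Now put $\Sigma=i\gamma+x\tau(x)$. Then $\tau={\cal O}(\alpha_s)$ and ${\rm Re}\,\tau(0)=0$, and we have the identity

$$
\frac1{x+\Sigma}=\frac1{x+i\gamma}-\frac{x\tau}{(x+i\gamma)^2}+\frac{x^2\tau^2}{(x+i\gamma)^2(x+\Sigma)} .
\tag{4}
$$

Its three terms contribute to $\rho$ as follows.

- By Eq. (3), the first gives $\delta(x)+(\gamma/\pi)\,{\rm Pf}\,x^{-2}+{\cal O}(\alpha_s^2)$.
- In the second, $x/(x+i\gamma)^2$ can be replaced by $1/(x+i0)$. The $\delta$-function part vanishes because ${\rm Re}\,\tau(0)=0$. What remains is the principal value of $({\rm Im}\,\Sigma-\gamma)/(\pi x^2)$.
- The third is bounded by a constant times $\alpha_s^2/|x+i\gamma|$, so its integral is ${\cal O}(\alpha_s^2\ln\alpha_s)$.

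We thus recover the expansion of Ref. [9],

$$
\rho(x)=\delta(x)+\frac1\pi\,{\rm Pf}\,\frac{{\rm Im}\,\Sigma(x)}{x^2}+{\cal O}(\alpha_s^2\ln\alpha_s).
\tag{5}
$$

For the gluino the Dirac numerator is also corrected at ${\cal O}(\alpha_s)$. This correction multiplies a simple pole. It supplies part of the on-shell wave-function constant and a principal value, and leaves the form of Eq. (5) unchanged. If both produced particles are unstable, Eq. (5) applies to each line.

All other corrections carry an explicit factor $\alpha_s$, so $\rho$ may be replaced by $\delta(x)$ in them. Corrections to the decay drop out because the branching ratios add up to one. Gluon interference between production and decay cancels, up to ${\cal O}(\alpha_s\Gamma/M)$, in cross sections that are inclusive over the decay products [13]. Hence the virtual corrections, the gluon radiation and the mass factorization terms are exactly those of Ref. [1].

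### 2.2 Real corrections

The second term of Eq. (5) is the square of the resonant diagrams for $ij\to Y+(Lq)$, where $Y$ is the other sparticle. The non-resonant diagrams need no width. Their interference with the resonant ones contains only simple poles, and so does the interference between resonances in two different invariants. These terms have a finite zero-width limit, which is the one used in Refs. [1,8].

Altogether, $\sigma_{\rm incl}$ contains the full gauge-invariant three-particle matrix element, *with each double pole integrated as a finite part*. Only the double poles can differ from the conventional calculation, and we may treat them one at a time.

Write the spectrum in the invariant mass of the $Lq$ system as

$$
\frac{d\hat\sigma}{dQ^2}=\frac{f(s,x)}{x^2},\qquad -a<x<b,
$$
$$
a=M^2-m^2,\qquad b=(\sqrt s-m_Y)^2-M^2 .
\tag{6}
$$

The pole lies inside phase space for $b>0$. Its coefficient factorizes into production and decay,

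$$
f(s,0)=n\,\frac{M\Gamma}{\pi}\,\hat\sigma^{\rm LO}_{HY}(s).
\tag{7}
$$

Here $n$ is the number of unstable particles in the pair: $n=1$ for $\tilde q\tilde g$, and $n=2$ for two particles of the heavier species.

In Ref. [1] the numerator is split as $f=[f-f(s,0)]+f(s,0)$, and the second part is removed. With a regulator $\lambda$ this defines

$$
\sigma_{\rm sub}=\lim_{\lambda\to0}\int ds\,{\cal L}\int_{-a}^{b}dx\,\frac{f(s,x)-\theta(b)f(s,0)}{x^2+\lambda^2}.
\tag{8}
$$

The local subtraction of Ref. [8], with its phase-space Jacobian, has the same form.

The finite part (3) instead removes $(\pi/\lambda)\int ds\,{\cal L}\,\theta(b)f(s,0)$. The two subtractions differ because

$$
\int_{-a}^{b}\frac{dx}{x^2+\lambda^2}=\frac\pi\lambda-\frac1\lambda\Big[\arctan\frac\lambda a+\arctan\frac\lambda b\Big].
$$

As $\lambda\to0$, the bracket divided by $\lambda$ increases monotonically to $1/a+1/b$. The product $f(s,0)/b$ behaves at worst like $b^{-1/2}$ and is integrable. The limit can therefore be taken under the $s$ integral, and the conventional result exceeds the finite part by

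$$
\Delta_{HY}=n\,\frac{M\Gamma}{\pi}\int ds\,{\cal L}(s)\,\hat\sigma^{\rm LO}_{HY}(s)\Big[\frac1{M^2-m^2}+\frac1{(\sqrt s-m_Y)^2-M^2}\Big].
\tag{9}
$$

The origin of this term is simple. The on-shell cross section counts the whole Breit–Wigner distribution, while Eq. (8) subtracts only the part inside phase space. The two tails outside phase space remain in the sum of the channels, although no events correspond to them.

Other implementations multiply the counterterm by a weight $w(s,x)$ with $w(s,0)=1$. For these, the bracket in Eq. (9) is replaced by $-{\rm Pf}\int_{-a}^b dx\,w/x^2$. In what follows we use $w=1$, the prescription documented in Refs. [1,8].

## 3 Production of Squarks and Gluinos

Inserting the width (1) into Eq. (9) gives our main result. Let $\sigma^{\rm NLO}$ denote the conventional cross sections, including charge-conjugate states. Then, through ${\cal O}(\alpha_s^3)$,

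$$
\boxed{\;\sigma_{\rm incl}=\sigma^{\rm NLO}_{\tilde q\bar{\tilde q}}+\sigma^{\rm NLO}_{\tilde q\tilde q}+\sigma^{\rm NLO}_{\tilde q\tilde g}+\sigma^{\rm NLO}_{\tilde g\tilde g}-\Delta_{\tilde q\tilde g}-\Delta_{HH}\;}
\tag{10}
$$

with

$$
\Delta_{\tilde q\tilde g}=\frac{c\,\alpha_s}{\pi}\Big(1-\frac{m^2}{M^2}\Big)\int ds\,{\cal L}\;\frac{\sqrt s\,(\sqrt s-2m)}{(\sqrt s-m)^2-M^2}\;\hat\sigma^{\rm LO}_{\tilde q\tilde g},
\tag{11}
$$

$$
\Delta_{HH}=\frac{2c\,\alpha_s}{\pi}\Big(1-\frac{m^2}{M^2}\Big)\int ds\,{\cal L}\;\frac{(\sqrt s-M)^2-m^2}{\sqrt s\,(\sqrt s-2M)}\;\hat\sigma^{\rm LO}_{HH}.
\tag{12}
$$

Here $HH$ stands for $\tilde g\tilde g$ if the gluino is heavier, and for the sum of $\tilde q\tilde q$ and $\tilde q\bar{\tilde q}$ otherwise. No threshold or mass expansion has been made.

The terms added in Refs. [3–5] begin at ${\cal O}(\alpha_s^4)$. Equations (11) and (12) can therefore be subtracted directly from the sum of the NNLO$_{\rm approx}$+NNLL cross sections. The result retains the resummation and is also exact at ${\cal O}(\alpha_s^3)$.

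Both $\Delta$ terms are strictly positive, so they cannot cancel each other. The bracket in Eq. (9) is a decreasing convex function of $\sqrt s$. Jensen's inequality then gives, for any non-negative parton densities,

$$
\frac{\Delta_{HY}}{\sigma^{\rm LO}_{HY}}\ \ge\ \frac{n\,c\,\alpha_s}{\pi}\Big(1-\frac{m^2}{M^2}\Big)\Big[1+\frac{M^2-m^2}{(\langle\sqrt s\rangle-m_Y)^2-M^2}\Big],
\tag{13}
$$

where $\langle\sqrt s\rangle$ is the mean invariant mass of the pair at LO.

The correction is enhanced near threshold. Let $E=\sqrt s-M-m_Y$ and $\bar\Gamma=n\Gamma/2$. For S-wave production, $\hat\sigma^{\rm LO}\simeq A\sqrt E$. Since $b\simeq2ME$ and $\partial E/\partial M=-n$, the partonic excess is

$$
\Delta\hat\sigma\simeq\frac{\bar\Gamma}{\pi E}\,\hat\sigma^{\rm LO}\simeq-\frac\Gamma\pi\,\frac{\partial\hat\sigma^{\rm LO}}{\partial M},
\tag{14}
$$

up to relative corrections of order $E/(M-m)$. In terms of the velocity $\beta$ this is a correction of order $\alpha_s/\beta^2$, more singular than the Coulomb term. In effect, the conventional sum places the thresholds of the heavier particle at the mass $M-\Gamma/\pi$.

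This limit can be checked independently. The known leading threshold cross section at finite width is [12]

$$
A\,{\rm Re}\sqrt{E+i\bar\Gamma}=A\Big[\theta(E)\sqrt E+\theta(-E)\frac{\bar\Gamma}{2\sqrt{|E|}}+{\cal O}(\bar\Gamma^2)\Big].
\tag{15}
$$

It has no term linear in the width above threshold. The conventional real correction (8) does have one. With $\delta=Q-M$ and $u=\sqrt{E-\delta}$ it is

$$
\frac{A\bar\Gamma}\pi\,{\rm PV}\!\int_{-\infty}^{E}\!d\delta\,\frac{\sqrt{E-\delta}-\sqrt E}{\delta^2}
=\frac{A\bar\Gamma}\pi\,{\rm PV}\!\int_0^\infty\!\frac{2u\,du}{(u-\sqrt E)(u+\sqrt E)^2}
=\frac{A\bar\Gamma}{\pi\sqrt E}.
$$

Subtracting Eq. (14) removes this term exactly and restores agreement with Eq. (15).

As an illustration, take $\alpha_s=0.08$, $m_{\tilde g}=3$ TeV and $m_{\tilde q}=2$ TeV. Then $\Gamma=185$ GeV and $\Gamma/\pi=59$ GeV. If $\langle\sqrt s\rangle$ lies at most 1 TeV above threshold, Eq. (13) gives at least 6% of the LO $\tilde q\tilde g$ rate and 12% of the LO $\tilde g\tilde g$ rate. With the two masses interchanged, $\Gamma/\pi=16$ GeV. The effect on the total rate is diluted by the share of these channels. It vanishes for degenerate masses and when the heavier species is out of reach.

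## 4 Threshold Singularities at NNLO

Consider a partonic channel $ij$ near the threshold of a pair with masses $m_1,m_2$, at least one member of which is unstable. We set $E=\sqrt s-m_1-m_2$ and

$$
\bar\Gamma=\tfrac12(\Gamma_1+\Gamma_2)=\bar\Gamma_0+\bar\Gamma_1+\dots ,
$$

where $\bar\Gamma_0=n\Gamma/2$ and $\bar\Gamma_1$ is the NLO correction [14]. Masses and widths are now defined by writing the pole of the propagator as $(M-i\Gamma/2)^2$. We use two known results.

The first is the structure of the cross section in unstable-particle effective theory [11,12]. Up to terms analytic at $E=0$,

$$
\hat\sigma_{\rm incl}={\rm Im}\,F(E+i\bar\Gamma),
\tag{16}
$$

where $F({\cal E})$ is a series of terms $(-{\cal E})^\nu\ln^k(-{\cal E})$ with integer $2\nu$. The coefficients are power series in $\alpha_s$. Their real parts reproduce the cross section for stable particles. Their imaginary parts come from cuts through lighter states and start at relative order $\alpha_s$.

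The second is the threshold expansion for stable particles [3,4,15]. For $E>0$ it reads

$$
\hat\sigma_{\rm st}=\sum_RA_R\Big\{\sqrt E\,\Big[1+\frac{\alpha_s}{4\pi}P_R(\ell)\Big]+\frac{\zeta_R}2+\frac{\zeta_R^2}{12\sqrt E}\Big\}+BE^{3/2}+\dots ,
\tag{17}
$$

$$
P_R(\ell)=4C\ell^2-4(C_R+4C)\,\ell+\Big(32-\frac{11\pi^2}6\Big)C+12C_R+h_R .
$$

The notation is as follows.

- The sum runs over the colour representations $R$ of the pair, with Casimirs $C_R$. The Born cross section is $A\sqrt E+BE^{3/2}+\dots$, with $A=\sum_RA_R$.
- $C=C_i+C_j$ is the sum of the Casimirs of the incoming partons, and $\ell=\ln(8|E|/\mu)$ with $\mu$ the common renormalization and factorization scale.
- The Coulomb parameter is $\zeta_R=-\pi\alpha_sD_R\sqrt{2m_{\rm red}}$, where $D_R=(C_R-C_1-C_2)/2$ and $m_{\rm red}$ is the reduced mass.
- $h_R$ is the one-loop hard coefficient in the convention of Ref. [4], known from Ref. [16].

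The terms omitted in Eq. (17) are ${\cal O}(E^{5/2})$ at LO, ${\cal O}(E)$ at NLO and ${\cal O}(\ln^2E)$ at NNLO.

When Eq. (16) is expanded in the width, each power of $\bar\Gamma$ costs one order in $\alpha_s$ and lowers $\nu$ by one. The NNLO terms with $\nu<0$ can therefore only come from $\nu=\frac12,\frac32$ at LO, from $\nu=0,\frac12$ at NLO, and from $\nu=-\frac12$ at NNLO. Equation (17) fixes the real parts of all these coefficients.

An imaginary NNLO coefficient at $\nu=-\frac12$ would amount to a change of $\bar\Gamma_1$ and is excluded by the pole definition. The imaginary parts at NLO have two sources. One is the simple pole in the three-particle spectrum, for which $\int d\delta\,\sqrt{E-\delta}/\delta$ has the non-analytic part $\pi\theta(-E)\sqrt{|E|}$. The other is the cusp that the rescattering $HH\to LL$ produces in the virtual corrections to $LL$ production. Both are products of tree amplitudes and the free pair propagator $\sqrt{-E}$.

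They combine into a single term $i\kappa\sqrt{-{\cal E}}$ in $F$, with real $\kappa$ and no logarithm. The constant $\kappa$ is fixed by the NLO cross section just below threshold,

$$
\hat\sigma^{(1)}_{\rm incl}=\frac{A\bar\Gamma_0}{2\sqrt{|E|}}+\Big(\kappa-\frac32B\bar\Gamma_0\Big)\sqrt{|E|}+{\cal O}(|E|^{3/2})+\text{analytic},\qquad E<0 .
\tag{18}
$$

To construct the remaining terms of $F$ we use

$$
\theta(E)E^\nu=-{\rm Im}\,\frac{(-E-i0)^\nu}{\sin\pi\nu},\qquad \theta(E)=-\frac1\pi\,{\rm Im}\ln(-E-i0).
$$

The term of Eq. (16) linear in the width is $\bar\Gamma\,\partial_E{\rm Re}\,F$. It is obtained from Eq. (17) by the replacements

$$
\theta(E)E^{1/2+\epsilon}\ \to\ \bar\Gamma\,\big(\tfrac12+\epsilon\big)|E|^{-1/2+\epsilon}\Big[\frac{\theta(-E)}{\cos\pi\epsilon}+\theta(E)\tan\pi\epsilon\Big],
$$
$$
\theta(E)\ \to\ -\frac{\bar\Gamma}\pi\,{\rm PV}\frac1E .
\tag{19}
$$

Derivatives with respect to $\epsilon$ generate the logarithms. In units of $\bar\Gamma/(2\sqrt{|E|})$, the terms $\sqrt E\,\{1,\ \ell,\ \ell^2\}$ become

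$$
\{1,\ \ell+2,\ \ell^2+4\ell+\pi^2\}\quad(E<0),\qquad \{0,\ \pi,\ 2\pi(\ell+2)\}\quad(E>0).
$$

The term $i\kappa\sqrt{-{\cal E}}$ contributes $\theta(E)\,\kappa\bar\Gamma/(2\sqrt E)$. The term quadratic in the width is $-\frac12\bar\Gamma^2\partial_E^2\hat\sigma^{\rm LO}$. Adding everything, the NNLO coefficient is

$$
\begin{aligned}
\hat\sigma^{(2)}_{\rm incl}={}&\frac{A\bar\Gamma_0^2}{8}\,{\rm Pf}\,\frac{\theta(E)}{E^{3/2}}
-\frac{\bar\Gamma_0}{2\pi}\sum_RA_R\zeta_R\;{\rm PV}\frac1E\\
&+\frac{\theta(-E)}{2\sqrt{|E|}}\Big\{A\bar\Gamma_1+\frac{\alpha_s\bar\Gamma_0}{4\pi}\sum_RA_R\Big[4C\ell^2-4C_R\ell+\frac{13\pi^2}6C+4C_R+h_R\Big]\Big\}\\
&+\frac{\theta(E)}{\sqrt E}\Big\{\sum_RA_R\Big[\frac{\alpha_s\bar\Gamma_0}2(2C\ell-C_R)+\frac{\zeta_R^2}{12}\Big]+\frac{\kappa\bar\Gamma_0}2-\frac38B\bar\Gamma_0^2\Big\}\\
&+{\cal O}(\ln^2|E|),
\end{aligned}
\tag{20}
$$

where ${\rm Pf}\,\theta(E)E^{-3/2}\equiv-4\partial_E^2[\theta(E)\sqrt E]$. Every term is a well-defined distribution and can be integrated with the luminosity. Of the terms displayed, only $\zeta_R^2/12$ is contained in the NNLO approximations of Refs. [3–5].

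The soft terms can be checked without the continuation (19). The one-loop soft function acts as the operator [4]

$$
1+\frac{\alpha_s}{4\pi}\Big[C\Big(\partial_\eta^2+\frac{\pi^2}6\Big)-2C_R(\partial_\eta-2)\Big]_{\eta=0}
$$

on the convolution with the kernel $e^{-2\gamma_E\eta}\,\omega^{2\eta-1}\mu^{-2\eta}/\Gamma(2\eta)$, in which $\omega/2$ is the radiated energy and $\Gamma(2\eta)$ is Euler's function. Convolving the term $\theta(-E)|E|^{-1/2}$ of Eq. (15) with this kernel gives

$$
|E|^{-1/2}\exp\big[2\eta\ell+\pi^2\eta^2+{\cal O}(\eta^3)\big]\,\big[\theta(-E)+\theta(E)\sin2\pi\eta\big].
$$

Applying the operator reproduces the terms proportional to $C$ and $C_R$ in Eq. (20) on both sides of the threshold.

The Coulomb and soft coefficients depend on the colour of the pair through the average $\langle D\rangle=\sum_RA_RD_R/A$, since $\langle C_R\rangle=2\langle D\rangle+C_1+C_2$. The threshold limits of the colour-decomposed Born cross sections [17] give the following values.

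| Channel | Ratios of the $A_R$ | $\langle D\rangle$ |
|---|---|---|
| $qg\to\tilde q\tilde g$ | $\mathbf 3:\bar{\mathbf 6}:\mathbf{15}=(m_{\tilde g}+9m_{\tilde q})^2:18(m_{\tilde g}+m_{\tilde q})^2:45(m_{\tilde g}+m_{\tilde q})^2$ | $\dfrac{3(m_{\tilde g}^2-9m_{\tilde q}^2)}{4(4m_{\tilde g}^2+9m_{\tilde g}m_{\tilde q}+9m_{\tilde q}^2)}$ |
| $gg\to\tilde g\tilde g$ | $\mathbf 1:\mathbf 8_s:\mathbf{27}=1:2:3$ | $-1/2$ |
| $q\bar q\to\tilde g\tilde g$ | $\mathbf 8_a$ only | $-3/2$ |
| $gg\to\tilde q\bar{\tilde q}$ | $\mathbf 1:\mathbf 8=2:5$ | $-11/42$ |
| $q\bar q\to\tilde q\bar{\tilde q}$ | $\mathbf 1:\mathbf 8=8:1$ | $-7/6$ |
| $qq\to\tilde q\tilde q$ | $\mathbf 6$ only | $1/3$ |
| $qq'\to\tilde q\tilde q$ | $\bar{\mathbf 3}:\mathbf 6=2:1$ | $-1/3$ |

Equation (20) has a consequence for a future NNLO calculation. The direct extension of Eq. (8) subtracts the corrected on-shell cross section times the Breit–Wigner distribution inside phase space. Its excess over $\sigma_{\rm incl}$ is then Eq. (9) with the corrected cross section in place of $\hat\sigma^{\rm LO}$.

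Consider the $\tilde q\tilde g$ threshold and let $Z=\sum_RA_R\zeta_R$. The NLO cross section tends to the constant $Z/2$ there, so the excess contains $\theta(E)\,Z\bar\Gamma_0/(2\pi E)$. This cancels the $E>0$ half of the principal value in Eq. (20) and leaves

$$
\frac{Z\bar\Gamma_0}{2\pi}\,\frac{\theta(-E)}{|E|}.
\tag{21}
$$

No subtraction is made below threshold, and this term is not integrable. By the table, $Z\neq0$ unless $m_{\tilde g}=3m_{\tilde q}$. The conventionally subtracted hadronic cross section therefore diverges logarithmically at NNLO, even if the $E^{-3/2}$ term is read as a finite part.

## 5 Stop, Chargino and Neutralino Production

Stop pair production at NLO [18] needs no on-shell subtraction and receives no term of the form (9). If a decay such as $\tilde g\to t\bar{\tilde t}$ is open, its loop must be included in $\Sigma$. Equation (5) then shows that the corresponding three-particle final states are to be added to Eq. (10) as finite parts.

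The NLO corrections to gaugino pair production [19] contain the resonance $qg\to\tilde\chi_i\tilde q$ with $\tilde q\to q\tilde\chi_j$. The derivation in Section 2.2 applies to each such resonance with $n=1$, $M=m_{\tilde q}$, $m=m_{\tilde\chi_j}$, $m_Y=m_{\tilde\chi_i}$, and with $\Gamma$ the partial width. Equation (9) thus converts the subtracted result into the finite part. A complete inclusive rate at this order would also require the electroweak corrections to $\tilde q\tilde\chi$ production, which we have not considered.

## 6 Conclusions

The subtraction of intermediate resonances leaves a positive ${\cal O}(\alpha_s^3)$ term in the sum of the squark and gluino cross sections, and the NNLO$_{\rm approx}$+NNLL predictions inherit it. The individual channels remain a matter of convention, but their sum is fixed by Eqs. (10)–(12). The correction involves only Born cross sections and can be applied to existing results without a new loop calculation.

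At NNLO we have obtained all power singularities at the thresholds of the unstable particles. The direct extension of the conventional subtraction diverges at this order, while the finite-part expansion integrates these singularities.

The NLO result is exact, but the NNLO result is partial. The less singular terms in Eq. (20) have not been calculated, and they need not be small after convolution with the parton densities. The constant $\kappa$ is defined by the known NLO cross section through Eq. (18), and we have not evaluated it. The numbers in Section 3 are evaluations of the closed formulae; a numerical study with parton densities remains to be done.
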